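# Two-Variable Logic and Register Automata over Arbitrary Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that satisfiability of two-variable logic with two linear orders remains decidable when each order is confined to an arbitrary class closed under suborders. In particular, two-variable logic with two well-orders, or with two well-founded relations, is decidable. The method also handles a tree order with MSO-definable atoms in place of the first order, and it decides emptiness of tree register automata over every linearly ordered domain. In the last two settings one can even compute finitely many order types such that an order carries a model, or an accepting run, exactly if it contains one of them.

**Keywords:** two-variable logic, register automata, well-orders, decidability

## 1. Introduction

Logics and automata that compare ordered data are easiest to analyse when the order is dense, since there is always room for one more value. Other orders impose global restrictions. A well-order admits no infinite descent, and only finitely many steps fit between two integers. Decidability has therefore been established domain by domain. For register automata and related logics, discrete domains such as the naturals and the integers were treated on words in [DD07, ST11] and on trees in [CKL16, LOŠ20, DQ23].

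The same issue arises for two-variable first-order logic, $\mathrm{FO}^2$. Otto [Ott01] proved it decidable with one linear order, one well-order or one well-founded relation, and undecidable with sufficiently many relations of any of these kinds. Three linear orders already give undecidability [Kie11]. For two linear orders, finite satisfiability was settled in [SZ12, ZH16] and general satisfiability by Toruńczyk and Zeume [TZ22]. For recent work on orders and successor relations, see [BKS26, JMW26, MW26].

The theorem of [TZ22] allows any MSO condition on the first order, but gives no control over the type of the second, which is realised inside the reals. To our knowledge, the case of two well-orders has remained open. We settle it, together with every other restriction that is inherited by suborders. Call a class of linear orders *hereditary* if it contains every order that embeds in one of its members.

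**Theorem 1.1.** *Let $K_1,K_2$ be hereditary classes of linear orders. It is decidable whether an $\mathrm{FO}^2$ sentence over an arbitrary relational signature has a model in which $<_1$ belongs to $K_1$ and $<_2$ belongs to $K_2$.*

No effectiveness assumption is made on the classes. For instance, $K_i$ may consist of the orders that embed in any given linear order.

**Corollary 1.2.** *Satisfiability of $\mathrm{FO}^2$ is decidable with two well-orders, with two well-founded relations, with two scattered orders, and with two orders isomorphic to $\mathbb N$ or to $\mathbb Z$. A sentence that is satisfiable with two well-orders has a model in which both have type below $\omega^\omega$.*

We also treat the logic $\mathrm{EMSO}^2(\mathrm{MSO}(<_1),<_2)$ of [TZ22]. It has unary predicates, a linear order $<_2$, and binary atoms definable in MSO from a tree order $<_1$. For this logic we determine completely what a sentence demands of the second order. Call an order *plain* if it is built from the one-point order and $\mathbb Q$ by finite sums and by $\omega$-fold and $\omega^*$-fold repetition.

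**Theorem 1.3.** *From an $\mathrm{EMSO}^2(\mathrm{MSO}(<_1),<_2)$ sentence $\varphi$ one can compute plain orders $\sigma_1,\dots,\sigma_m$ such that, for every linear order $D$, the sentence has a countable model whose order $<_2$ embeds in $D$ if and only if some $\sigma_i$ embeds in $D$. Moreover, countable satisfiability with $<_2$ in any fixed hereditary class is decidable.*

The main theorem of [TZ22] is the case of the class of all orders. The corresponding result for automata is the following.

**Theorem 1.4.** *For every linear order $D$, emptiness of parity register automata on infinite trees over $(D,<)$ is decidable. Moreover, from an automaton one can compute plain orders $\sigma_1,\dots,\sigma_m$ such that it is nonempty over $D$ exactly if some $\sigma_i$ embeds in $D$.*

Heredity cannot be dropped from Theorem 1.1, as is seen from finite orders whose sizes form a suitable undecidable set. The algorithms depend on a finite description of the class, whose existence we prove non-constructively. We give no complexity bounds.

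We now outline the proof. Sentences and automata are both translated into order constraints on the nodes of a labelled tree (Section 3). Using Laver's theorem, we show that every hereditary class is approximated by finitely many *terms*, built from seven basic classes. For each term we construct an MSO sentence that is necessary for solvability and, on regular trees, sufficient for solvability in a plain order. Rabin's theorem then gives decidability (Section 4). The logic is treated in Section 5.

The main difficulty lies in existential requirements whose witnesses approach a supremum without attaining it. Over the reals, [TZ22] meets them by stretching the values. In a scattered order there is no room to stretch, and a careless choice of witnesses can raise the rank of the order or make it non-scattered. We instead isolate each such supremum in a small interval. These intervals are nested in a well-founded way, so on a regular tree their nesting depth is bounded.

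Our choice of witnesses in layers adapts the witness paths and the gap condition of [TZ22]. Replacing a boundedness condition by an MSO condition that is exact on regular objects is an idea from [DD07, LOŠ20, DQ23].

## 2. Preliminaries

**Orders.** Unless stated otherwise, orders are linear and countable. We write $A\le B$ if $A$ embeds in $B$, and $A^*$ for the reverse of $A$. The sum of $J$ copies of $A$, that is, the lexicographic product $J\times A$, is written $J[A]$. Powers $\omega^n$ and $\mathbb Z^n$ are lexicographic.

An order is *scattered* if $\mathbb Q$ does not embed in it. It is *right-indecomposable* if it embeds in each of its nonempty final segments, and *left-indecomposable* in the mirrored case. An infinite right-indecomposable order has no maximum. We use two known results.

- **(O1)** Countable orders are well-quasi-ordered by $\le$, and every scattered one is a finite sum of left- or right-indecomposable orders [Lav71, Ros82]. In particular, there is no infinite strictly decreasing sequence of hereditary classes.
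- **(O2)** In a well-quasi-order $X$, every downward closed set is a finite union of directed ones. Every set of finite words over $X$ that is downward closed for Higman's ordering is a finite union of finite products of sets $Y\cup\{\varepsilon\}$ and $Y^*$. Here $Y\subseteq X$ is downward closed, and in the first case also directed [FG09].

**Trees.** A *labelled tree* $T$ is the full binary tree $\{0,1\}^*$ with finitely many unary predicates. The depth of a node $v$ is $|v|$, and $T_v$ is the subtree at $v$. *Definable* means MSO-definable. The tree is *regular* if it has finitely many subtrees up to isomorphism.

By Rabin's theorem [Rab69, Rab72], MSO satisfiability over labelled trees is decidable, and satisfiable sentences have regular models. Consequently, true existential statements about a regular tree have regular witnesses.

If a tree edge is cut, the truth of a formula of quantifier rank $q$ depends only on the rank-$q$ types of the two sides [She75]. This has the following consequence.

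$(\star)$ In a regular tree, let fixed formulas define a structure on $T_v$, using $v$ and a fixed number of nodes outside $T_v$ as parameters. Then only finitely many structures arise, up to isomorphism.

We need three facts about regular trees.

**Lemma 2.1.** *For every formula $\psi(x,Y)$ one can compute a formula $\psi^\infty(x)$ that implies that the finite sets $Y$ satisfying $\psi(x,Y)$ have unbounded size. On regular trees the converse holds as well.*

*Proof.* Let $\psi^\infty(x)$ say that there are a branch and an infinite set $Y$ such that, for each node $v$ of the branch, some finite $Y'$ satisfying $\psi(x,Y')$ agrees with $Y$ outside $T_v$. This implies unboundedness.

Conversely, let $T$ be regular and let $Y'$ be a very large finite set satisfying $\psi$. Along some path, $|Y'\cap T_v|$ decreases many times. Hence there are nodes $v$ and $vu$ with the following properties: $x\notin T_v$; the subtrees $T_v$ and $T_{vu}$ are isomorphic; they have the same type when expanded by $Y'$; and $Y'$ meets $T_v\setminus T_{vu}$. Repeating this part of $Y'$ along the branch $vuuu\cdots$ gives $Y$. ∎

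**Lemma 2.2.** *In a regular tree, let $\prec$ be a definable well-founded relation on pairs (node, index), with indices from a finite set. Suppose that $(u,i)\prec(v,j)$ implies that $u$ is strictly below $v$. Then descending sequences have bounded length.*

*Proof.* The ordinal height of $(v,j)$ is determined by the restriction of $\prec$ to $T_v$. By $(\star)$, only finitely many heights occur, and they form an initial segment of the ordinals. ∎

For a preorder $\sqsubseteq$ with strict part $\sqsubset$, call a map into a linear order *faithful* if it is constant on equivalence classes and strictly increasing along $\sqsubset$.

**Lemma 2.3.** *Let $\sqsubseteq$ be a definable preorder on a set of nodes of a regular tree.*

1. *If $\sqsubset$ is well-founded, there is a faithful map into some $\omega^n$.*
2. *If $\sqsubset$ has no chain of type $\mathbb Q$, there is a faithful map into some $\mathbb Z^n$.*

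*Proof.* Definable relations in a regular tree are automatic, and automatic well-founded partial orders have height below $\omega^\omega$ [Del04, KM09]. This gives (1).

For (2) we use a decomposition argument in the style of [Del04, KRS05]. Say that a set has rank $\ge0$ if it is nonempty. Say that it has rank $\ge j+1$ if, for every $m$, it has subsets $S_1\sqsubset\dots\sqsubset S_m$ (elementwise) of rank $\ge j$. The empty set has rank $-1$, and the rank is $\infty$ if it is $\ge j$ for all $j$. By induction and the pigeonhole principle, the rank of a finite union is the maximum of the ranks of its parts.

An open interval $(x,y)$ is the union of a finite set and finitely many sets $(x,y)\cap T_v$ with $x,y\notin T_v$. By $(\star)$, intervals therefore have only finitely many different ranks. Let $n\ge1$ exceed the finite ones. An interval of rank $\infty$ contains sets $S_1\sqsubset S_2\sqsubset S_3$ of rank $\ge n$. Any point of $S_2$ splits it into two intervals of rank $\ge n$, hence of rank $\infty$. Iterating would give a chain of type $\mathbb Q$. So all intervals have rank below $n$.

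We show by induction on $j$ that a preorder whose intervals have rank below $j$ has a faithful map into $\mathbb Z^{j+1}$. For $j=0$ all intervals are empty, and two values suffice. For $j>0$ and $x\sqsubseteq y$, let $d(x,y)$ be the largest $m$ such that $(x,y)$ contains sets $S_1\sqsubset\dots\sqsubset S_m$ of rank $\ge j-1$. Then $d(x,z)\ge d(x,y)+d(y,z)$ whenever $x\sqsubseteq y\sqsubseteq z$. So we can assign integers $g(x)$ to the equivalence classes one at a time, maintaining $g(y)-g(x)\ge d(x,y)$. Within a level set of $g$, all intervals have rank below $j-1$. Apply the induction hypothesis to each level set, and put $g$ in front. ∎

## 3. Constraint Systems over Infinite Trees

A *system* is a tuple of MSO formulas that define the following in every labelled tree:

- a set $V$ of nodes, called *variables*;
- a symmetric relation of *equalities* and a relation of *strict edges* on $V$;
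- finitely many families of *demands*. A family has a direction, upward or downward. It gives some variables $x$ a demand $(x,W(x))$, where $W(x)\subseteq V$.

A *solution in $D$* is a map $h\colon V\to D$ such that $h(x)=h(y)$ for each equality and $h(x)<h(y)$ for each strict edge $x\to y$. In addition, each upward demand $(x,W)$ must have some $y\in W$ with $h(x)<h(y)$, and each downward demand some $y\in W$ with $h(y)<h(x)$.

A system may be declared *injective*. It then has no equalities, and its solutions must be injective.

A *problem* consists of a system and an MSO sentence $\chi$. It is *solvable in $D$* if the system has a solution in $D$ on some tree satisfying $\chi$.

**Example 3.1.** (a) A tree register automaton over $(D,<)$ assigns a state and $k$ values to each node. Its transitions compare the values at a node and its children, and acceptance is by a parity condition. Represent each node of a run by a path of $k$ variables, labelled with the state and the outcome of all comparisons. The sentence $\chi$ checks the transitions and acceptance, and the recorded comparisons give equalities and strict edges. The automaton is nonempty over $D$ exactly if this problem is solvable in $D$.

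(b) Let $V$ consist of the branches $0^+$ and $1^+$, and let each variable demand a larger one on the other branch. This is solvable in $\omega$. However, a definable function from one branch to the other has finite range, so witnesses cannot be chosen definably. Demands therefore do not simply reduce to strict edges.

**Theorem 3.2.** *(a) For every hereditary class $K$, it is decidable whether a given problem is solvable in a member of $K$.*

*(b) From a problem one can compute plain orders $\sigma_1,\dots,\sigma_m$ such that it is solvable in $D$ if and only if some $\sigma_i$ embeds in $D$.*

A solution uses only countably many values, so uncountable orders need no separate treatment. By Example 3.1(a), Theorem 1.4 is a special case of Theorem 3.2.

To describe hereditary classes we use seven *index classes*. Each has an $n$-th *truncation*, for $n\ge1$.

| Class $I$ | Members | Truncation $I_n$ |
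|---|---|---|
| $\mathsf{Fin}$ | finite orders | the $n$-element order |
| $\mathsf{Nat}$, $\mathsf{Nat}^*$ | orders embeddable in $\omega$, in $\omega^*$ | $\omega$, $\omega^*$ |
| $\mathsf{Wo}$, $\mathsf{Wo}^*$ | well-orders, their reverses | $\omega^n$, $(\omega^n)^*$ |
| $\mathsf{Sc}$ | scattered orders | $\mathbb Z^n$ |
| $\mathsf{All}$ | all orders | $\mathbb Q$ |

For classes $K,K'$, let $K+K'$ be the class of sums $A+A'$ with $A\in K$ and $A'\in K'$. Let $I\langle K\rangle$ be the class of sums $\sum_{j\in J}D_j$ with $J\in I$ and all $D_j\in K$. *Ample terms* are given by
$$E::=\mathsf{Nat}\mid \mathsf{Nat}^*\mid E+E\mid I\langle E\rangle\qquad(I\ne\mathsf{Fin}).$$
A *term* is a finite, possibly empty, sum of summands $1$, $\mathsf{Fin}$, $E$ and $\mathsf{Fin}\langle E\rangle$. Here $1$ denotes the orders with at most one element.

Each term $t$ denotes a hereditary class. Its truncation $t_n\in t$ is obtained by replacing each index class by its truncation and $1$ by the one-point order, so that $(I\langle E\rangle)_n=I_n[E_n]$. Nonempty truncations are plain, up to mutual embeddability.

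A *test* for a system and a term or index class $t$ is an MSO sentence $\theta$ with two properties:

- on every labelled tree, if the system has a solution in a member of $t$, then $\theta$ holds;
- on every regular tree, if $\theta$ holds, then the system has a solution in some $t_n$.

**Proposition 3.3.** *For every system and every term, a test can be computed.*

**Proposition 3.4.** *Every hereditary class $K$ of countable orders has an* approximation*: a finite set of terms whose union contains $K$ and whose truncations all belong to $K$.*

## 4. Deciding Solvability

We first construct tests for the index classes (Sections 4.1–4.3), and then for all terms (Section 4.4). Section 4.5 proves Proposition 3.4, and Section 4.6 proves Theorem 3.2. Every statement about upward objects has a mirror image, obtained by reversing the order and all edges.

### 4.1. Warm-Up: Finite Orders and the Naturals

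Fix a system and a map $h\colon V\to D$. Suprema and infima are taken in the Dedekind–MacNeille completion $\overline D$.

Consider the following definable families $W(x)$: the sets in the demands, the strict successors of $x$, its strict predecessors, and its partners in equalities. The *trace* of $W(x)$ at a tree edge $e$ is the part of $W(x)$ on the side of $e$ that does not contain $x$. It is determined by the type of the side that contains $x$, with $x$ marked. So each tree edge has boundedly many traces, and they can be indexed definably by types.

The values *named* at a node $u$ are $h(u)$, if $u\in V$, and the suprema and infima of $h$ on the nonempty traces at the tree edges incident to $u$. The *annotation* of $h$ labels each node with the relative order of its named values, and records which of the extrema are attained. It uses a finite alphabet that depends only on the system.

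**Lemma 4.1.** *Let $\operatorname{Max}W(x)$ be the possibly empty set of elements of $W(x)$ at which $h$ is greatest, and define $\operatorname{Min}W(x)$ dually. Both sets are definable from the annotation, by formulas independent of $h$.*

*Proof.* The supremum of $h$ on $W(x)$ is one of the values named at $x$, and the annotation tells which one. For $y\in W(x)$, follow the tree path from $x$ to $y$. The traces of $W(x)$ along it form a decreasing sequence of sets containing $y$. So $y\in\operatorname{Max}W(x)$ exactly if the supremum on $W(x)$, the suprema on these traces, and $h(y)$ all coincide. Each consecutive comparison is between two values named at a common node. ∎

An upward demand $(x,W)$ is *settled* if some strict edge leads from $x$ into $W$. If $h$ is a solution and $\operatorname{Max}W\ne\emptyset$, we can settle the demand by adding strict edges from $x$ to all of $\operatorname{Max}W$, and $h$ remains a solution.

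Let $G$ be the directed graph of all strict edges, including added ones, and all equalities. Call $G$ *consistent* if no cycle contains a strict edge.

A set $Y$ *escapes* in a graph if for every finite set $F$ some $y\in Y$ has no path to $F$. Enumerate the vertices as $e_0,e_1,\dots$ and put
$$\iota(z)=\min\{i : \text{there is a path from } z \text{ to } e_i\}.$$
Then $\iota$ is non-decreasing along edges and unbounded on every set that escapes.

**Lemma 4.2.** *Tests for $1$, $\mathsf{Fin}$, $\mathsf{Nat}$ and $\mathsf{Nat}^*$ can be computed for all systems.*

*Proof.* For $1$, require that there are no strict edges and no demands, and in the injective case that $|V|\le1$.

In the other cases, the test guesses an annotation, adds the edges described above for demands whose extremum is attained, and requires that $G$ is consistent. Let $\sqsubset$ be the strict part of reachability in $G$.

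For $\mathsf{Fin}$, require that all demands are settled and, through Lemma 2.1, that $\sqsubset$-chains have bounded size. The height function is then a solution. In the injective case, require that $V$ is finite and take a linear extension.

For $\mathsf{Nat}$, require that each downward demand is settled, and that each upward demand $(x,W)$ is settled or has $W$ escaping in $G$. Through Lemma 2.1, also require that the chains below each variable have bounded size. These conditions are necessary, since a nonempty subset of $\omega$ has a minimum and is unbounded unless it has a maximum. On a regular tree, $\iota(z)+\operatorname{height}(z)$ is a solution.

In the injective case, require instead of bounded chains that each variable is reachable from only finitely many others. The solution just given then has finite fibres, and we break ties arbitrarily. The class $\mathsf{Nat}^*$ is mirrored. ∎

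### 4.2. From Certificates to Solutions

In this and the next subsection, $I$ is one of $\mathsf{Wo}$, $\mathsf{Wo}^*$, $\mathsf{Sc}$ and $\mathsf{All}$, and the system is not declared injective. The *forbidden type* of the first three classes is $\omega^*$, $\omega$ and $\mathbb Q$, respectively.

A *certificate* consists of additional strict edges and a collection of *groups*. A group $\kappa$ has a direction, a node $a(\kappa)$ called its *apex*, and a nonempty *hull* $H(\kappa)\subseteq V$. Boundedly many groups share an apex. Every demand $(x,W)$ must be either settled or *assigned* to a group of the same direction whose hull contains $x$.

For a set $X$ of groups, $G_X$ is the graph $G$ extended by *links*, in both directions, between any two elements of $H(\kappa)$, for each $\kappa\in X$. Its strongly connected components, *components* for short, are partially ordered by reachability.

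Let $X_\kappa$ be the set of groups whose apex is strictly below $a(\kappa)$. Let $U(\kappa)$ be the component of $G_{X_\kappa\cup\{\kappa\}}$ that contains $H(\kappa)$. Write $\kappa'\prec\kappa$ if $\kappa'\in X_\kappa$ and $H(\kappa')\subseteq U(\kappa)$. A certificate must satisfy the following conditions.

- **(C1)** $G$ is consistent.
- **(C2)** For every $X$, if a component $C$ of $G_X$ contains hulls of groups in $X$, then one of these groups, the *leader* $\kappa$, satisfies $C\subseteq T_{a(\kappa)}$, and all the others belong to $X_\kappa$.
- **(C3)** If an upward demand $(x,W)$ is assigned to $\kappa$, then $W\cap H(\kappa)$ escapes in the restriction of $G_{X_\kappa}$ to $U(\kappa)$. The mirrored condition holds for downward demands.

For $I\ne\mathsf{All}$ we also require:

- **(C4)** The relation $\prec$ is well-founded.
- **(C5)** For every $X$, the components of $G_X$ contain no chain of the forbidden type. For $\mathsf{Wo}$ all groups are upward, and for $\mathsf{Wo}^*$ all are downward.

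If the added edges, the groups, their hulls and the assignment are definable, then all these conditions are expressible in MSO.

**Lemma 4.3.** *On a regular tree, a system with a definable certificate has a solution in some $I_n$.*

*Proof.* Let $X_0$ be the set of all groups. Obtain $X_{j+1}$ from $X_j$ by removing the leaders of all components of $G_{X_j}$. Each $X_j$ is definable, and the components at level $j+1$ refine those at level $j$.

Let $C$ be a component at level $j$ with leader $\kappa$. By (C2), $C\subseteq U(\kappa)$. Hence every leader $\kappa'$ of a component at level $j+1$ inside $C$ satisfies $\kappa'\prec\kappa$. In particular, leaders at level $j$ have apexes of depth at least $j$. Two things follow. Every group is a leader at some level. And for $j>|z|$, the component of a variable $z$ has no leader, so it is a component of $G$. If $I\ne\mathsf{All}$, then (C4) and Lemma 2.2 give $X_\ell=\emptyset$ for some $\ell$.

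Choose a faithful map $g_j$ for reachability in $G_{X_j}$. For $I\ne\mathsf{All}$ it can be taken into a truncation of $I$, by (C5) and Lemma 2.3. For $\mathsf{All}$, take it into $\mathbb Q$.

Define $\iota_j$ separately on each component $C$ at level $j$. If $C$ has an upward leader $\kappa$, let $\iota_j$ be the function $\iota$ for the restriction of $G_{X_{j+1}}$ to $C$. This graph uses only links of groups in $X_\kappa$. So by (C3), $\iota_j$ is unbounded on $W\cap H(\kappa)$ for each demand $(x,W)$ assigned to $\kappa$. For a downward leader use the mirrored function, with values in $-\mathbb N$. If there is no leader, put $\iota_j=0$.

Consider the lexicographically ordered sequences
$$f(z)=\bigl(g_0(z),\iota_0(z),g_1(z),\iota_1(z),\dots\bigr),$$
cut off after $g_\ell$ if $I\ne\mathsf{All}$. The range of $f$ embeds in a truncation of $I$. We check that $f$ is a solution.

Every coordinate respects equalities. For a strict edge $x\to y$, let $j$ be the first level at which $x$ and $y$ lie in different components. It exists by (C1). At earlier levels, $g_i$ agrees on $x$ and $y$, and $\iota_i(x)\le\iota_i(y)$. Since $g_j(x)<g_j(y)$, we get $f(x)<f(y)$. This also takes care of settled demands.

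Finally, let an upward demand $(x,W)$ be assigned to $\kappa$, and let $\kappa$ be a leader at level $j$. All coordinates before $\iota_j$ are constant on $H(\kappa)$, and $\iota_j$ is unbounded on $W\cap H(\kappa)$. As $x\in H(\kappa)$, the demand is met. ∎

### 4.3. From Solutions to Certificates

**Lemma 4.4.** *From a system one can compute formulas with set parameters such that, whenever there is a solution in a member of $I$, they define a certificate for some choice of the parameters.*

The test for $I$ states that such parameters exist. By Lemmas 4.3 and 4.4, it is correct.

The rest of this subsection proves Lemma 4.4. Fix a solution $h$ in $D\in I$. If $I\ne\mathsf{All}$, then $\overline D$ also avoids the forbidden type, and it is countable and compact in the order topology. Each point then has a Cantor–Bendixson rank, and a neighbourhood in which all other points have smaller rank.

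**Zones.** We choose depths $1=n_1<n_2<\cdots$ and, at each *stage* $i$, finitely many open intervals of $\overline D$, called *zones*. Let $N_i$ consist of the values named at depth at most $n_i$ and the endpoints of all earlier zones.

For each value $c$ that is named at depth at most $n_i$ and is a limit from below, choose $b<c$ such that $[b,c)$ avoids $N_i$. The interval $(b,c)$ is an *upward zone* with *limit* $c$ and *base* $b$. Downward zones are mirrored. We make the half-open intervals of one stage pairwise disjoint. If $I\ne\mathsf{All}$, we also make all points of $[b,c)$ have smaller rank than $c$.

Next, consider each node $v$ of depth $n_i$ and each trace $S\subseteq T_v$ at the tree edge above $v$ whose supremum $c$ is not attained. Pick $y(v,S)\in S$ with value in the upward zone of $c$ at stage $i$. Do the same for infima. Let $n_{i+1}$ exceed $n_i$ and the depths of all picked nodes.

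Call two zones *akin* if they have the same limit and direction. The construction gives three properties.

- **(Z1)** A variable whose value lies in a zone of stage $i$ has depth greater than $n_i$.
- **(Z2)** If zones $Z,Z'$ of stages $i\le j$ meet, then $Z'\subseteq Z$, with equality exactly if $i=j$. If they are not akin, the limit of $Z'$ lies in $Z$ or is its base. For $I\ne\mathsf{All}$, it then has smaller rank than the limit of $Z$.
- **(Z3)** A zone that lies between two akin zones under inclusion is akin to them. Indeed, their common limit is one of its endpoints, and cannot be its base because bases avoid $N_i$.

The *stage of a node* $u$ is the least $i$ with $n_i>|u|$.

**Groups.** Demands whose extremum is attained are settled as in Section 4.1. We describe the treatment of the remaining upward demands.

A *slot* is a trace of a family of upward demands, together with its tree edge, whose supremum is not attained. Join two slots if their tree edges share a node and their suprema are equal. A connected set of slots that is maximal under inclusion is a *cluster*. The endpoints of its tree edges form a connected *region*, whose highest node is its apex. The *zone* of the cluster is the upward zone of its supremum at the stage of its apex. Distinct clusters with akin zones have disjoint regions.

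Let $(x,W)$ be an upward demand with unattained supremum $c$. Starting at $x$, repeatedly cross a new tree edge at which the trace of $W$ has supremum $c$, using a fixed priority among directions. Such an edge always exists, since $c$ is not attained. We obtain an infinite path that eventually descends, and its slots lie in one cluster $\kappa$.

The *ladder* of the demand consists of the nodes $y(v,W\cap T_v)$, where $v$ ranges over the nodes of depths $n_j$ that the path enters from above. The ladder is a subset of $W$. Its values lie in the zone $Z(\kappa)$ of $\kappa$, and it meets the upward zones of $c$ at all sufficiently late stages.

If $h(x)\notin Z(\kappa)$, then $h(x)$ is at most the base of $Z(\kappa)$. In this case we settle the demand by strict edges from $x$ to its ladder. Otherwise we assign the demand to $\kappa$.

The groups are the clusters to which some demand is assigned. The hull $H(\kappa)$ consists of the variables $x$ and the ladders of these demands. Thus
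$$H(\kappa)\subseteq T_{a(\kappa)}\qquad\text{and}\qquad h(H(\kappa))\subseteq Z(\kappa).$$

All of this is definable from four kinds of parameters: the annotation; the set of nodes of depths $n_i$; marks on the nodes $y(v,S)$, giving the index of $S$; and marks on the variables whose demands are assigned. Note that $v$ is recovered from $y(v,S)$ as its nearest ancestor of some depth $n_i$.

Since $h$ satisfies all added edges, (C1) holds. The other conditions rest on two claims. Call a group *older* than another if its apex has smaller depth, and call groups akin if their zones are.

**Claim 4.5.** *Suppose that a path in $G_X$ starts and ends with values in $Z(\kappa)$, and uses no link of an older group whose zone meets $Z(\kappa)$. Then all its values lie in $Z(\kappa)$, and it lies entirely inside or entirely outside $T_{a(\kappa)}$.*

*Proof.* Put $u=a(\kappa)$ and $Z=Z(\kappa)$. Edges of $G$ do not decrease $h$. By (Z2), every link on the path belongs to a zone that is contained in $Z$ or disjoint from it. So the position of the path relative to $Z$ (below, inside or above) never decreases, and the path stays in $Z$.

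A link that crosses the boundary of $T_u$ belongs to a group whose apex is a proper ancestor of $u$. Its zone would meet $Z$, which is excluded.

Now let an edge $z\to z'$ of $G$ cross the boundary of $T_u$. It suffices to find a point $p\notin Z$ with $h(z)\le p\le h(z')$. There are three cases.

- For an original edge, take the infimum of the trace, at the tree edge above $u$, of the successors or partners of $z$. This value is named at $u$.
- For an edge settling a demand with attained extremum, take that extremum. It is attained on a trace at the same tree edge, so it is also named at $u$.
- For an edge settling a demand by its ladder, both endpoints lie in the subtree at the apex of the demand's cluster. That apex is therefore a proper ancestor of $u$. Take the base of the cluster's zone. It lies in no zone of the same or a later stage. ∎

Say that a path is *inside* a zone $Z_0$ if its values lie in $Z_0$ and its links belong to groups with zones contained in $Z_0$.

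**Claim 4.6.** *Let $Z_0$ be an upward zone, and let $Z(\kappa)\subseteq Z_0$ be akin to it. A path inside $Z_0$ that starts in $H(\kappa)$ stays in $T_{a(\kappa)}$. Every other group akin to $\kappa$ whose hull it meets belongs to $X_\kappa$.*

*Proof.* Put $u=a(\kappa)$. Follow the path up to the first vertex $z$ in the hull of an akin group $\kappa'\notin X_\kappa\cup\{\kappa\}$, or to its end if there is no such vertex. An older group with zone inside $Z_0$ that meets $Z(\kappa)$ is akin to $\kappa$, by (Z2) and (Z3). So this part of the path uses no link of such a group. It cannot fall below $Z(\kappa)$, and it cannot rise above $Z(\kappa)$ because it stays in $Z_0$. By Claim 4.5 it stays in $T_u$.

It remains to exclude $z$. Let $i$ be the stage of $u$. By (Z1), $|z|>n_i>|u|$. If $z$ is the variable of a demand assigned to $\kappa'$, then $z$ lies in the region of $\kappa'$. Otherwise $z=y(v,S)$, where $v$ lies in that region, $|v|=n_j$ and $|z|<n_{j+1}$. Then $j\ge i$, so $v\in T_u$.

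In both cases the region of $\kappa'$ meets $T_u$. It is connected and does not contain $u$, so it lies strictly below $u$. Thus $\kappa'\in X_\kappa$, a contradiction. ∎

**Verification of (C2).** Among the groups of $X$ with hull in $C$, let $\kappa$ be an oldest one. Claim 4.5, applied to cycles through $H(\kappa)$, gives $C\subseteq T_{a(\kappa)}$ and $h(C)\subseteq Z(\kappa)$. Any other such group therefore has its apex in $T_{a(\kappa)}$. If the apexes were equal, the zones would be equal by (Z2), and so would the groups.

**Verification of (C3) and (C4).** By the argument just given, $h(U(\kappa))\subseteq Z(\kappa)$. So every $\kappa'\prec\kappa$ has $Z(\kappa')\subseteq Z(\kappa)$. Say that $\kappa$ is upward. There is a path inside $Z(\kappa)$ from $H(\kappa')$ to $H(\kappa)$, and $\kappa\notin X_{\kappa'}$. By Claim 4.6, $\kappa'$ is not akin to $\kappa$. Now (C4) follows from (Z2).

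For (C3), let $F\subseteq U(\kappa)$ be finite. Take a zone $Z_j\subseteq Z(\kappa)$ akin to $Z(\kappa)$, of a stage $j$ so late that $n_j$ exceeds the depths in $F$ and the ladder of the given demand has an element $y$ with value in $Z_j$. By (Z1), the values of $F$ lie below $Z_j$. By (Z2) and (Z3), the zone of each $\kappa'\prec\kappa$ is contained in $Z_j$ or disjoint from it. So no path from $y$ in the restriction of $G_{X_\kappa}$ to $U(\kappa)$ falls below $Z_j$, and none reaches $F$.

**Verification of (C5).** In a well-order all infima are attained, so there are no downward groups and no downward zones. The class $\mathsf{Wo}^*$ is mirrored.

Suppose that $\Gamma$ is a chain of components of $G_X$ of the forbidden type. A *segment* of $\Gamma$ is a convex subchain of the same type, that is, a tail or an open interval. The *span* of a chain is the set of vertices on paths between its members. We use two simple facts.

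1. Given finitely many components, the span of some segment avoids all of them.
2. A monotone map from $\Gamma$ into an order that avoids the forbidden type is constant on some segment.

Consider the groups of $X$ whose hulls lie in the span of $\Gamma$. Each zone is contained in only finitely many zones, so the maximal zones of these groups are disjoint intervals that cover all their zones. Collapse each maximal zone to a point. The resulting order embeds in $\overline D$, and after the collapse $h$ is monotone along all paths in the span. By fact 2, it is constant on the span of a segment $\Gamma'$.

That span contains a strict edge, so the constant is a collapsed zone $Z$. Hence all paths in the span of $\Gamma'$ are inside $Z$.

Say that $Z$ is upward; the forbidden type is then $\omega^*$ or $\mathbb Q$. Pass to a segment that lies below a member of $\Gamma'$, and let $z$ be a vertex of that member. By Claim 4.6, every group of $X$ akin to $Z$ with hull in the span of this segment has its apex above or at $z$. There are finitely many such groups. By fact 1, some segment $\Gamma''$ has a span that avoids their hulls.

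By (Z2), every group of $X$ with hull in the span of $\Gamma''$ has a limit of smaller rank than the limit of $Z$. Repeating the argument with $\Gamma''$ in place of $\Gamma$ yields an infinite descending sequence of ranks, which is impossible. This completes the proof of Lemma 4.4. ∎

### 4.4. From Index Classes to Terms

*Proof of Proposition 3.3.* We use induction on the term. The empty sum is tested by $V=\emptyset$, and the other base cases are Lemma 4.2.

For $t+t'$, guess a partition $V=V_1\cup V_2$ with no equality between the parts and no strict edge from $V_2$ to $V_1$. Drop each demand that is met by an element of the other part. Restrict every other demand to the part of its variable. Then test the two resulting systems for $t$ and $t'$.

For $I\langle E\rangle$, let $h$ be a solution in $\sum_{j\in J}D_j$, and let $g\colon V\to J$ give the index of the summand. Call a strict edge $x\to y$ *flat* if $g(x)=g(y)$. Call an upward demand $(x,W)$ *flat* if no $y\in W$ has $g(y)>g(x)$. In that case $W'=\{y\in W:g(y)=g(x)\}$ is the set $\operatorname{Max}W$ with respect to $g$. Downward demands are mirrored.

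By Lemma 4.1, the flat edges, the flat demands and the sets $W'$ are definable from the annotation of $g$. For edges, apply the lemma to the set of strict predecessors of $y$. We form two systems.

- The *outer* system is not injective. It keeps the equalities and the non-flat edges and demands. It also has an equality for each flat edge, and equalities between $x$ and all of $W'$ for each flat demand.
- The *inner* system is injective if the original system is. It has the original equalities, the flat edges as strict edges, and the flat demands in the form $(x,W')$.

The test guesses an annotation, and tests the outer system for $I$ and the inner system for $E$.

For any annotation, solutions of the two systems in $I_n$ and $E_n$ combine lexicographically into a solution in $I_n[E_n]$. This gives sufficiency on regular trees.

For necessity, $g$ solves the outer system. Each constraint of the inner system involves a single summand $D_j$. So it is enough that countably many members of an ample term always embed, with disjoint images, in one member. This is clear for each index class other than $\mathsf{Fin}$. It follows for $I\langle E\rangle$ by applying it to the index orders, and for sums by induction. ∎

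### 4.5. From Terms to Hereditary Classes

Call a hereditary class *tame* if it has an approximation. Finite unions and finite sums of tame classes are tame.

**Lemma 4.7.** *Let $M$ be tame and contain the one-point order, and let $I$ be an index class other than $\mathsf{Sc}$ and $\mathsf{All}$. There is a term $s\supseteq I\langle M\rangle$ such that each $s_n$ embeds in $I_{n+1}[B]$ for some finite sum $B$ of members of $M$.*

*Proof.* Let $E$ be the sum of all ample terms $E'$ such that $E'$ or $\mathsf{Fin}\langle E'\rangle$ is a summand in the approximation of $M$. Every member of $M$ is a finite sum of members of $E$, and $E_n$ is a finite sum of members of $M$. Since $I$ is closed under replacing points by finite orders, $s=I\langle E\rangle$ works.

If there is no such $E'$, then $M$ consists of finite orders and $I\langle M\rangle\subseteq I$. Take for $s$ the term $\mathsf{Fin}$, $\mathsf{Nat}$, $\mathsf{Nat}^*$, $\mathsf{Wo}\langle\mathsf{Nat}\rangle$ or $\mathsf{Wo}^*\langle\mathsf{Nat}^*\rangle$, according to $I$. ∎

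*Proof of Proposition 3.4.* Suppose that some hereditary class is not tame. By (O1) there is a minimal one, $K$. It is not the class of all orders, which is approximated by $\mathsf{All}\langle\mathsf{Nat}\rangle$. So its members are scattered. It also has a member with at least two elements. Write ${\downarrow}Y$ for the hereditary closure of $Y$.

*Step 1. If $K={\downarrow}Y$ for a directed set $Y$ of infinite right-indecomposable orders, then $K$ is closed under finite sums and under $B\mapsto\omega[B]$.*

Let $M$ consist of the orders that embed in a bounded initial segment of a member of $Y$. If $B$ embeds in such a segment of $A$, then $B+A\le A$, and hence $\omega[B]\le A$. By directedness, $M$ is closed under finite sums. Each member of $Y$ is an $\omega$-sum of bounded intervals, so $K\subseteq\mathsf{Nat}\langle M\rangle$.

If $M\ne K$, then $M$ is tame, and Lemma 4.7 shows that $K$ is tame. So $M=K$, which proves the step. Its mirror image holds too.

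*Step 2. $K$ is closed under finite sums.*

Apply (O2) to the set of finite words of indecomposable orders whose sum lies in $K$. By (O1), this writes $K$ as a finite union of finite sums of subclasses $\mathsf{Fin}\langle{\downarrow}Y\rangle$ and ${\downarrow}Y$, with $Y$ directed in the second case. One of these subclasses equals $K$, since otherwise all of them would be tame.

If it is of the first kind, we are done. Otherwise, the infinite right-indecomposable or the infinite left-indecomposable orders are cofinal in $Y$, and Step 1 applies.

*Step 3.* Let $K^+$ and $K^-$ be the hereditary closures of the right- and the left-indecomposable members of $K$. Then $K\subseteq\mathsf{Fin}\langle K^+\cup K^-\rangle$. If both were proper subclasses, Lemma 4.7 and Step 2 would make $K$ tame.

By symmetry, assume that $K^+=K$. By (O2), $K^+$ is a finite union of classes ${\downarrow}Y$ with $Y$ a directed set of right-indecomposable orders. One of them equals $K$. By Step 1, $K$ is closed under $B\mapsto\omega[B]$.

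If also $K^-=K$, then $K$ is closed under $B\mapsto\omega^*[B]$ as well. It then contains every $\mathbb Z^n$ and is approximated by $\mathsf{Sc}\langle\mathsf{Nat}\rangle$, a contradiction.

So $K^-$ is a proper subclass, and hence tame. Every scattered order is a well-ordered sum of left-indecomposable orders. This follows by induction along $\le$ from (O1), because an infinite right-indecomposable scattered order $A$ is an $\omega$-sum of bounded intervals, each strictly smaller than $A$. (Otherwise $A+A\le A$, and $\mathbb Q$ would embed in $A$.)

Hence $K\subseteq\mathsf{Wo}\langle K^-\rangle$. The truncations provided by Lemma 4.7 embed in orders $\omega^n[B]$ with $B\in K$, and these belong to $K$. So $K$ is tame, a contradiction. ∎

### 4.6. The Decision Procedure

*Proof of Theorem 3.2.* (a) Fix an approximation of $K$. For each of its terms $t$, compute a test $\theta_t$. If the problem is solvable in a member of $K$, then some $\chi\wedge\theta_t$ is satisfiable. Conversely, if $\chi\wedge\theta_t$ is satisfiable, then it has a regular model, so the problem is solvable in some $t_n\in K$. Rabin's theorem decides which case holds.

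(b) The same argument shows that solvability in a member of a given term $t$ is decidable, and that it implies solvability in some $t_n$.

Let $K$ be the hereditary class of orders in which the problem is not solvable. Its approximation denotes exactly $K$, since a solution in a member of one of its terms would give a solution in a truncation, which lies in $K$. If the problem is solvable in $D$, then approximating ${\downarrow}\{D\}$ shows that it is solvable in a truncation that embeds in $D$. By (O1), finitely many truncations suffice for all $D$.

It follows that there are finite sets $\mathcal T$ of terms and $\mathcal B$ of truncations such that:

1. the problem is solvable in each $\sigma\in\mathcal B$;
2. it is not solvable in any member of a term in $\mathcal T$;
3. every countable order belongs to a term in $\mathcal T$ or contains a copy of some $\sigma\in\mathcal B$.

Any such $\mathcal B$ is a correct output, so we search for a suitable pair $\mathcal T,\mathcal B$. Condition 2 is decidable. So is condition 1, because ${\downarrow}\{\sigma\}$ is denoted by a term, obtained by expanding the powers and finite multiples in $\sigma$.

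For condition 3, recall that a partition of an order into intervals can be coded by a 2-colouring whose maximal monochromatic intervals are the parts. Hence membership in a term, and containing a copy of $\sigma$, are MSO properties of linear orders. The MSO theory of countable linear orders is decidable [Rab69]. ∎

## 5. Satisfiability of Two-Variable Logic with Two Orders

As usual, we consider models with at least two elements; one-element models can be checked directly.

### 5.1. A Tree Order and a Linear Order

A *tree order* is a partial order in which the predecessors of each element form a chain and any two elements have a common lower bound.

**Lemma 5.1.** *From an $\mathrm{EMSO}^2(\mathrm{MSO}(<_1),<_2)$ sentence $\varphi$ one can compute an injective problem, with a definable relation $<_1$ on $V$, whose solutions correspond to the countable models of $\varphi$. The domain of the model is $V$, and $<_2$ is the order induced by the solution.*

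*Proof.* The full binary tree has a definable tree order that contains every countable tree order as a substructure [TZ22, Section 5.1.2]. So we may represent the domain and the unary predicates by labels. All atoms other than $<_2$ then become MSO formulas on the tree. The sentence $\chi$ states that $<_1$ is a tree order on $V$.

Bring $\varphi$ into Scott normal form, $\forall x\forall y\,\psi\wedge\bigwedge_i\forall x\exists y\,\psi_i$, with additional unary predicates. For a quantifier-free formula $\alpha$, write $\alpha^<$, $\alpha^=$ and $\alpha^>$ for the results of evaluating its $<_2$-atoms under the assumptions $x<_2y$, $x=y$ and $y<_2x$.

The sentence $\chi$ checks $\psi^=(x,x)$ for all variables $x$. For distinct $x,y$, put a strict edge $y\to x$ whenever $\psi^<(x,y)\wedge\psi^>(y,x)$ fails.

For each $i$, a further label at $x$ says whether its witness is equal to, larger than or smaller than $x$. In the first case, $\chi$ checks $\psi_i^=(x,x)$. In the second, $x$ has the upward demand $\{y\ne x:\psi_i^<(x,y)\}$. The third case is mirrored. ∎

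Theorem 1.3 follows from Lemma 5.1 and Theorem 3.2.

### 5.2. Two Linear Orders and Arbitrary Predicates

Binary predicates are eliminated by copying elements, following [GKV97, Pra18] and [TZ22, Section 5.2]. We give the argument because we need its effect on the order types.

**Lemma 5.2.** *From an $\mathrm{FO}^2$ sentence $\varphi$ with two linear orders and a number $r$, one can compute an $\mathrm{FO}^2$ sentence $\varphi'$ whose other predicates are unary, such that:*

1. *every model of $\varphi'$ has the same domain and orders as some model of $\varphi$;*
2. *given a model of $\varphi$ and at most $r$ of its elements, a model of $\varphi'$ is obtained by replacing some of the other elements by finite sets that are convex in both orders.*

*Proof.* We may assume that all arities are at most two [GKV97], and that $\varphi$ is
$$\forall x\forall y\,(x\ne y\to\psi)\ \wedge\ \bigwedge_{i=1}^m\forall x\exists y\,(x\ne y\wedge\psi_i),\qquad m\ge1.$$
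An atomic 2-type is *allowed* for a pair of elements if it satisfies $\psi(x,y)\wedge\psi(y,x)$ and agrees with their 1-types and with both orders.

The unary predicates of $\varphi'$ give each element a 1-type. They also name up to $N+r$ elements as *kings*, where $N$ is the number of 1-types, and give each non-king a colour in $\mathbb Z_3\times\{1,\dots,m\}$. Finally, they record at each element its 2-type with each king other than itself. The sentence $\varphi'$ states:

- the recorded 2-types are allowed, and the two records for a pair of kings agree;
- every pair of distinct non-kings has an allowed 2-type;
- for each $x$ and $i$, either a recorded 2-type provides a $\psi_i$-witness for $x$, or $x$ is a non-king of some colour $(k,\cdot)$ and there is a non-king $y$ of colour $(k+1,i)$ such that $(x,y)$ has an allowed 2-type satisfying $\psi_i$.

For (1), assign first the recorded 2-types, then the 2-types of the chosen witness pairs, and then allowed 2-types to all remaining pairs. The colours ensure that no witness pair is assigned twice.

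For (2), take as kings the given elements and all elements whose 1-type is unique. Replace every other element $a$ by $3m$ copies, one of each colour. Choose $a'\ne a$ of the same 1-type. Arrange the copies identically in the two orders if the orders agree on $\{a,a'\}$, and in opposite ways otherwise. Then the 2-type of $(a,a')$ or of $(a',a)$ is allowed for any two copies of $a$. All other pairs inherit the 2-types of their originals. ∎

*Proof of Theorem 1.1.* By the Löwenheim–Skolem theorem and heredity, only countable models matter. Fix approximations of the countable parts of $K_1$ and $K_2$. Let $r$ be the total number of summands $1$ in their terms, and compute $\varphi'$ by Lemma 5.2.

Apply Lemma 5.1 to $\varphi'$, with $\chi$ also stating that $<_1$ is linear. Add a second injective system on $V$, whose strict edges are the pairs in $<_1$ and which has no demands. It has a solution in $D$ exactly if $<_1$ embeds in $D$.

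For terms $t_1,t_2$ of the two approximations, let $\theta_1$ test the second system for $t_1$, and let $\theta_2$ test the system from Lemma 5.1 for $t_2$. We claim that $\varphi$ has a model of the required kind exactly if one of the sentences $\chi\wedge\theta_1\wedge\theta_2$ is satisfiable.

Suppose that $\varphi$ has such a model, with orders in $t_1$ and $t_2$. Apply Lemma 5.2(2) to the elements that lie in summands $1$. All other summands are closed under replacing points by finite orders. So $\varphi'$ has a model with orders in $t_1$ and $t_2$, and $\chi\wedge\theta_1\wedge\theta_2$ is satisfiable.

Conversely, a regular model of that sentence gives a model of $\varphi'$ whose orders embed in truncations of $t_1$ and $t_2$. These orders belong to $K_1$ and $K_2$, and Lemma 5.2(1) gives the required model of $\varphi$. ∎

*Proof of Corollary 1.2.* Well-orders and scattered orders form hereditary classes. A relation $R_i$ is well-founded exactly if it is contained in a well-order, so for well-founded relations it suffices to add the conjuncts $\forall x\forall y\,(R_i(x,y)\to x<_iy)$.

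An order is isomorphic to $\mathbb N$ if it embeds in $\mathbb N$ and has no maximum. It is isomorphic to $\mathbb Z$ if it embeds in $\mathbb Z$ and has no endpoints. The absence of endpoints is expressible in $\mathrm{FO}^2$.

Finally, the countable well-orders are approximated by $\mathsf{Wo}\langle\mathsf{Nat}\rangle$, whose truncations are the ordinals $\omega^{n+1}$. The proof of Theorem 1.1 produces a model whose orders embed in these. ∎

## References

- [BKS26] B. J. Bednarczyk, D. Kojelis, K. Szymański. Two variables and two-dimensional structures. arXiv:2610.20937, 2026.
- [CKL16] C. Carapelle, A. Kartzow, M. Lohrey. Satisfiability of ECTL\* with constraints. *J. Comput. Syst. Sci.* 82, 2016.
- [DD07] S. Demri, D. D'Souza. An automata-theoretic approach to constraint LTL. *Inf. Comput.* 205, 2007.
- [Del04] C. Delhommé. Automaticité des ordinaux et des graphes homogènes. *C. R. Math. Acad. Sci. Paris* 339, 2004.
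- [DQ23] S. Demri, K. Quaas. Constraint automata on infinite data trees: from CTL(Z)/CTL\*(Z) to decision procedures. CONCUR 2023.
- [FG09] A. Finkel, J. Goubault-Larrecq. Forward analysis for WSTS, part I: completions. STACS 2009.
- [GKV97] E. Grädel, P. Kolaitis, M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symb. Log.* 3, 1997.
- [JMW26] A. Jeż, J. Michaliszyn, P. Witkowski. Finite satisfiability of two-variable logic with arbitrarily many successors. arXiv:2610.19943, 2026.
- [Kie11] E. Kieroński. Decidability issues for two-variable logics with several linear orders. CSL 2011.
- [KM09] B. Khoussainov, M. Minnes. Model-theoretic complexity of automatic structures. *Ann. Pure Appl. Logic* 161, 2009.
- [KRS05] B. Khoussainov, S. Rubin, F. Stephan. Automatic linear orders and trees. *ACM Trans. Comput. Log.* 6, 2005.
- [Lav71] R. Laver. On Fraïssé's order type conjecture. *Ann. of Math.* 93, 1971.
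- [LOŠ20] N. Labai, M. Ortiz, M. Šimkus. An ExpTime upper bound for ALC with integers. KR 2020.
- [MW26] J. Michaliszyn, P. Witkowski. Two-variable logic with arbitrarily many successor relations. arXiv:2610.09758, 2026.
- [Ott01] M. Otto. Two variable first-order logic over ordered domains. *J. Symb. Log.* 66, 2001.
- [Pra18] I. Pratt-Hartmann. Finite satisfiability for two-variable, first-order logic with one transitive relation is decidable. *Math. Log. Q.* 64, 2018.
- [Rab69] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.
- [Rab72] M. O. Rabin. *Automata on Infinite Objects and Church's Problem.* AMS, 1972.
- [Ros82] J. G. Rosenstein. *Linear Orderings.* Academic Press, 1982.
- [She75] S. Shelah. The monadic theory of order. *Ann. of Math.* 102, 1975.
- [ST11] L. Segoufin, S. Toruńczyk. Automata based verification over linearly ordered data domains. STACS 2011.
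- [SZ12] T. Schwentick, T. Zeume. Two-variable logic with two order relations. *Log. Methods Comput. Sci.* 8(1), 2012.
- [TZ22] S. Toruńczyk, T. Zeume. Register automata with extrema constraints, and an application to two-variable logic. *Log. Methods Comput. Sci.* 18(1):42, 2022.
- [ZH16] T. Zeume, F. Harwath. Order-invariance of two-variable logic is decidable. LICS 2016.
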